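\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\NCF}{\mathsf{NCF}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tle}{\trianglelefteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{df}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Ultrafilters with the same counting functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question from the list of Hart and van Mill. Call two ultrafilters equivalent if their elements have the same cardinalities on the pieces of suitable partitions of $\omega$ into finite sets. We prove in $\ZFC$ that this relation differs from isomorphism: the two agree exactly at Q-points, and every other equivalence class contains $2^{\cont}$ isomorphism types. We also show that the relation coincides with near coherence if and only if there are no rapid ultrafilters, and that it has a single class if and only if the principle of Near Coherence of Filters holds.
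\end{abstract}

\maketitle

\section*{Introduction}

Ultrafilters $p$ and $q$ on $\omega$ are \emph{isomorphic} if some permutation $\sigma$ of $\omega$ carries $p$ to $q$. In this case, if $(A_n)$ is a partition of $\omega$ into finite sets and $B_n=\sigma[A_n]$, then
\begin{equation}\tag{$*$}\label{star}
\forall P\in p\ \ \exists Q\in q\ \ \forall n\quad |P\cap A_n|=|Q\cap B_n|.
\end{equation}
One can forget the permutation and keep only the numbers. Write $p\tle q$ if there are partitions $(A_n)$, $(B_n)$ of $\omega$ into finite sets satisfying \eqref{star}. Write $p\equiv q$ if the partitions can be chosen to satisfy both \eqref{star} and its mirror image, in which $Q\in q$ is given and $P\in p$ is to be found.

As reported by Hart and van Mill \cite{HvM}, this way of comparing ultrafilters was used in the study of the following question: under Martin's Axiom and the negation of the Continuum Hypothesis, can every $P_{\cont}$-point be sent to every other one by an autohomeomorphism of $\omega^*$? That question turned out to be undecidable, by the work of Shelah and Stepr\=ans \cite{SS} and of Stepr\=ans \cite{St}. The next one was left open, and it appears as Question 10 in \cite{HvM}.

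\begin{prob}\label{problem}
Is $\equiv$ different from isomorphism in $\ZFC$?
\end{prob}

The definition needs a comment. In \cite{HvM} the relation is called an equivalence relation, but only \eqref{star} is displayed, and $\tle$ need not be symmetric (see Remark \ref{asym}). We have chosen the most demanding symmetric reading. Theorems \ref{mainA} and \ref{mainB} and Corollary \ref{mainC} below do not depend on this choice. To show that two ultrafilters are related we always prove $\equiv$, and to show that they are not we always refute $\tle$.

The answer to Problem \ref{problem} is positive, and we can say precisely where the two relations differ.

\begin{thm}\label{mainA}
If $p$ is a Q-point, then $p\equiv q$ holds only for $q$ isomorphic to $p$. If $p$ is not a Q-point, then there are $2^{\cont}$ pairwise non-isomorphic ultrafilters $q$ such that $p\equiv q$.
\end{thm}

Ultrafilters which are not Q-points exist in $\ZFC$, so this solves the problem. The simplest examples come from finitely additive measures: any two points in the support of an ultrafilter limit of normalized counting measures are equivalent. For the general case we use an invariant due to Blass \cite{Bl74}. He associated with an ultrafilter and a function a Dedekind cut in the ultrapower of $\omega$ by the image ultrafilter, and he showed that the cuts which arise are those whose lower part is closed under addition. We prove that $p\equiv q$ exactly when $p$ and $q$ determine the same cut over a common finite-to-one image. Then we realize every non-trivial cut in $2^{\cont}$ ways.

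In particular, equivalent ultrafilters are nearly coherent. Having seen that $\equiv$ is far from isomorphism, one may ask how close it can be to near coherence. The only obstacle turns out to be rapidity.

\begin{thm}\label{mainB}
All members of a near coherence class are equivalent to each other if and only if the class contains no rapid ultrafilter.
\end{thm}

The point is that the cut depends on the partition. In the absence of rapid ultrafilters, a suitably coarse partition erases the difference between an ultrafilter and a given finite-to-one image of it. This gives new formulations of two well-known statements, both independent of $\ZFC$.

\begin{cor}\label{mainC}
The relation $\equiv$ coincides with near coherence if and only if there are no rapid ultrafilters. All non-principal ultrafilters on $\omega$ are equivalent if and only if the principle of Near Coherence of Filters holds.
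\end{cor}

At the opposite extreme, we classify the equivalence classes inside the near coherence class of a Q-point $u$. They correspond to the proper convex subgroups of $\Z^\omega/u$ (Theorem \ref{classification}). Finally, since the relation originated in the study of special P-points, we check that the version of Problem \ref{problem} restricted to P-points cannot be decided in $\ZFC$ (Corollary \ref{ppoints}).

\tableofcontents

\section{Q-points, rapid ultrafilters and near coherence}

All ultrafilters are non-principal and live on $\omega$, or on a countable set identified with $\omega$. The pieces of a partition are non-empty. For $f\colon\omega\to\omega$ we let $f(p)=\{S\colon f^{-1}[S]\in p\}$. An ultrafilter of the form $f(p)$ is \emph{Rudin-Keisler below} $p$, and it is a \emph{finite-to-one image} of $p$ if $f$ is finite-to-one. We will use the following classical facts, see \cite[\S 9]{CN}.

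\begin{fact}\label{rigid}
If $f(p)=p$, then $f$ is the identity on an element of $p$. The ultrafilter $f(p)$ is isomorphic to $p$ if and only if $f$ is one-to-one on an element of $p$. In the latter case $f$ agrees with a permutation on an element of $p$.
\end{fact}

For a finite-to-one $f$ and $P\subseteq\omega$, the \emph{counting function} of $P$ is defined by
\[ c^f_P(n)=|P\cap f^{-1}(n)|. \]
Inequalities between functions are meant to hold at every point. If $k$ is also finite-to-one, then
\begin{equation}\label{sum}
c^{k\circ f}_P(m)=\sum_{k(n)=m}c^f_P(n).
\end{equation}

An ultrafilter $p$ is a \emph{Q-point} if for every finite-to-one $f$ there is $P\in p$ with $c^f_P\le 1$. It is \emph{rapid} if for every finite-to-one $f$ there is $P\in p$ with $c^f_P\le \id$. The latter is equivalent to saying that the enumerations of the elements of $p$ form a dominating family, see \cite{Mi}. Every Q-point is rapid. Finite-to-one images of rapid ultrafilters are rapid, because $c^k_{f[P]}\le c^{k\circ f}_P$.

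Ultrafilters $p$ and $q$ are \emph{nearly coherent} if they have a common finite-to-one image. This notion is due to Blass \cite{Bl86}. It is an equivalence relation, by the following standard lemma.

\begin{lem}\label{coarsening}
Let $p$ be an ultrafilter and let $f,g$ be finite-to-one. There are finite-to-one functions $k,l$ such that $k\circ f$ and $l\circ g$ agree on an element of $p$.
\end{lem}

\begin{proof}
Choose $0=t_0<t_1<\dots$ so that every fibre of $f$ or of $g$ which meets $[0,t_i)$ is contained in $[0,t_{i+1})$. Let $\psi(x)=i$ for $x\in[t_i,t_{i+1})$. On each such fibre $\psi$ takes at most two values, and they are consecutive. Let $E\in p$ be the set where $\psi$ is even or the set where $\psi$ is odd. Then $\psi$ is constant on the intersection of $E$ with any fibre of $f$ or $g$. Put $k(f(x))=\psi(x)$ for $x\in E$, and $k(n)=n$ for $n\notin f[E]$. Define $l$ from $g$ in the same way.
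\end{proof}

The principle of Near Coherence of Filters, $\NCF$, says that any two ultrafilters are nearly coherent. It is consistent by \cite{BS}.

\begin{fact}[Blass]\label{ncf}
Under $\NCF$ there are no rapid ultrafilters.
\end{fact}

Indeed, it is proved in \cite{Bl86} that under $\NCF$ every ultrafilter has a finite-to-one image generated by fewer than $\mathfrak d$ sets. Such an image cannot be rapid.

\section{Counting functions and cuts}

For an ultrafilter $u$ let $\Z_u$ be the ordered group $\Z^\omega/u$. The class of $s\in\Z^\omega$ is denoted by $[s]$. The following is the lower part of the cut from \cite{Bl74}, extended symmetrically to the negative numbers.

\begin{df}
Let $p$ be an ultrafilter, let $f$ be finite-to-one and let $u=f(p)$. Define
\[ H(p,f)=\big\{a\in\Z_u\colon |a|<[c^f_P]\text{ for every }P\in p\big\}. \]
\end{df}

If $c^f_P(n)\le s(n)$ for all $n$ in some $S\in u$, then replacing $P$ by $P\cap f^{-1}[S]$ makes the inequality true everywhere. So, for $s\in\omega^\omega$,
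\begin{equation}\label{outside}
[s]\notin H(p,f)\iff c^f_P\le s\text{ for some }P\in p.
\end{equation}

\begin{lem}[Blass \cite{Bl74}]\label{subgroup}
$H(p,f)$ is a proper convex subgroup of $\Z_u$. It is trivial if and only if $f$ is one-to-one on an element of $p$.
\end{lem}

\begin{proof}
The set $H(p,f)$ is convex and symmetric. It contains $0$, since $f[P]\in u$ for $P\in p$, and it does not contain $[c^f_\omega]$. So it is enough to show that it is closed under doubling. Suppose that $s\in\omega^\omega$ and $2[s]\notin H(p,f)$, and take $P\in p$ with $c^f_P\le 2s$. Then $P$ is the union of two sets whose counting functions are at most $s$. One of them belongs to $p$, so $[s]\notin H(p,f)$.

A convex subgroup of $\Z_u$ is trivial if and only if it does not contain $1$. Hence the second statement follows from \eqref{outside}.
\end{proof}

It is more convenient to work with inequalities than with the equalities in \eqref{star}.

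\begin{df}
A pair $(f,g)$ of finite-to-one functions \emph{matches} $p$ with $q$ if
\[ \forall P\in p\ \exists Q\in q\ \ c^g_Q\le c^f_P \qquad\text{and}\qquad \forall Q\in q\ \exists P\in p\ \ c^f_P\le c^g_Q. \]
\end{df}

This property is not affected by changing $f$ outside an element of $p$, or $g$ outside an element of $q$. By \eqref{sum}, if $(f,g)$ matches $p$ with $q$, then so does $(k\circ f,k\circ g)$ for every finite-to-one $k$.

\begin{prop}\label{criterion}
Let $p,q$ be ultrafilters.
\begin{enumerate}[\rm (1)]
\item A pair $(f,g)$ matches $p$ with $q$ if and only if $f(p)=g(q)$ and $H(p,f)=H(q,g)$.
\item $p\equiv q$ if and only if some pair matches $p$ with $q$.
\item If $p\tle q$, then $p$ and $q$ are nearly coherent.
\end{enumerate}
\end{prop}

\begin{proof}
If $c^g_Q\le c^f_P$, then $g[Q]\subseteq f[P]$. So the first half of the definition of matching already implies $f(p)=g(q)$. Applied to the functions whose fibres are the $A_n$'s and the $B_n$'s, this proves (3). Given that $f(p)=g(q)$, the rest of (1) is a restatement of \eqref{outside}.

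The implication from left to right in (2) is clear. Suppose that $(f,g)$ matches $p$ with $q$, and let $u=f(p)=g(q)$. We first find partitions whose pieces have equal sizes. Take $Q_0\in q$ with $c^g_{Q_0}\le c^f_\omega$, and then $P_0\in p$ with $c^f_{P_0}\le c^g_{Q_0}$. Adding points to $P_0$ in each fibre of $f$, we may assume that $c^f_{P_0}=c^g_{Q_0}$. Then $N=f[P_0]=g[Q_0]$ belongs to $u$. Split $N$ into two infinite parts, keep the one which is in $u$, and cut down $P_0$ and $Q_0$ accordingly. Now $\omega\setminus N$, $\omega\setminus P_0$ and $\omega\setminus Q_0$ are infinite. For $n\in N$ let
\[ A_n=P_0\cap f^{-1}(n),\qquad B_n=Q_0\cap g^{-1}(n). \]
For $n\notin N$ let $A_n$ and $B_n$ be singletons, listing $\omega\setminus P_0$ and $\omega\setminus Q_0$ respectively. We obtain two partitions of $\omega$ with $|A_n|=|B_n|$ for every $n$.

Let $P\in p$. Choose $Q'\in q$ such that $Q'\subseteq Q_0$ and $c^g_{Q'}\le c^f_{P\cap P_0}$. Then
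\[ |Q'\cap B_n|\le|P\cap A_n|\le|B_n| \]
for every $n$. So $Q'$ can be enlarged to a set $Q\in q$ with $|Q\cap B_n|=|P\cap A_n|$ for every $n$. This is \eqref{star}, and its mirror image follows by symmetry.
\end{proof}

\begin{cor}
The relation $\equiv$ is an equivalence relation.
\end{cor}

\begin{proof}
Only transitivity requires an argument. Let $(f,g)$ match $p$ with $q$, and let $(g',h)$ match $q$ with $r$. By Lemma \ref{coarsening} there are finite-to-one $k,l$ such that $k\circ g=l\circ g'$ on an element of $q$. Then $(k\circ f,l\circ h)$ matches $p$ with $r$.
\end{proof}

\section{Equivalent ultrafilters which are not isomorphic}

We begin with an example, which is already enough for Problem \ref{problem}.

\begin{exa}\label{measure}
Let $(A_n)$ be a partition of $\omega$ into finite sets with $|A_n|\to\infty$, let $f(x)=n$ for $x\in A_n$, and let $u$ be any ultrafilter. The formula
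\[ \mu(X)=\lim_{n\to u}\frac{|X\cap A_n|}{|A_n|} \]
defines a finitely additive probability measure on $\omega$ which vanishes on points. Let $K\subseteq\omega^*$ be its support, that is, the set of ultrafilters all of whose elements have positive measure. For each $k\ge 1$ we can divide $\omega$ into $k$ sets of measure $1/k$. Hence every $q\in K$ has elements of arbitrarily small measure. It follows that $f(q)=u$ and
\[ H(q,f)=\Big\{[s]\colon \lim_{n\to u}\frac{s(n)}{|A_n|}=0\Big\} \]
for every $q\in K$. By Proposition \ref{criterion}, all points of $K$ are equivalent. But $K$ is an infinite closed subset of $\omega^*$, so it has $2^{\cont}$ points, while an isomorphism class has only $\cont$. Notice also that no point of $K$ is a Q-point.
\end{exa}

Now we will do the same for an arbitrary cut. That every proper convex subgroup is of the form $H(q,\pi)$ goes back to \cite{Bl74}. What we need in addition is the freedom to prescribe another image of $q$.

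\begin{thm}\label{realization}
Let $u$ be an ultrafilter and let $H$ be a non-trivial proper convex subgroup of $\Z_u$. There are a finite-to-one function $\pi$ and a function $v$ such that for every ultrafilter $w$ there is an ultrafilter $q$ with
\[ \pi(q)=u,\qquad H(q,\pi)=H,\qquad v(q)=w. \]
\end{thm}

\begin{proof}
Let $C=\{s\in\omega^\omega\colon [s]\notin H\}$. This set is non-empty and closed under pointwise minima. Fix $b\in C$ with $b\ge1$. We will work on the countable set
\[ D=\{(n,k)\colon n\in\omega,\ 1\le k\le b(n)\}. \]
Let $\pi(n,k)=n$, and let $v(n,k)$ be the largest $i$ such that $2^i$ divides $k$. The family
\[ \mathcal I=\{Z\subseteq D\colon [c^\pi_Z]\in H\} \]
is an ideal, because $H$ is a convex subgroup. It contains $\pi^{-1}[S]$ for every $S\notin u$, and so it contains all finite sets. For $s\in C$ put
\[ D_s=\{(n,k)\in D\colon k\le s(n)\}. \]

\medskip
\textbf{Claim.} If $s\in C$ and $i\in\omega$, then $D_s\cap v^{-1}(i)\notin\mathcal I$.
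\medskip

Replacing $s$ by $\min(s,b)$, we may assume that $s\le b$. Let $t$ be the counting function of $D_s\cap v^{-1}(i)$. Among any $2^{i+1}$ consecutive positive integers there is one which is divisible by $2^i$ and not by $2^{i+1}$. Hence $s\le 2^{i+1}(t+1)$. As $H$ is non-trivial, $1\in H$. So $[t]\in H$ would imply $[s]\in H$, and the claim is proved.

\medskip
Fix $w$. By the claim, the sets $D_s\cap v^{-1}[Y]$ for $s\in C$ and $Y\in w$ form a filter base disjoint from $\mathcal I$. Extend it to an ultrafilter $q$ disjoint from $\mathcal I$. Then $q$ is non-principal, $\pi(q)=u$ and $v(q)=w$. For $Q\in q$ we have $[c^\pi_Q]\notin H$, so $[c^\pi_Q]$ lies above all of $H$. Thus $H\subseteq H(q,\pi)$. If $s\in C$, then $D_s\in q$ and $c^\pi_{D_s}\le s$, so $[s]\notin H(q,\pi)$. Therefore $H(q,\pi)=H$.
\end{proof}

For Q-points there is no such freedom.

\begin{prop}\label{qpoint}
If $p$ is a Q-point and $p\tle q$, then $q$ is isomorphic to $p$.
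\end{prop}

\begin{proof}
Let $(A_n)$, $(B_n)$ satisfy \eqref{star}. Take $P\in p$ meeting each $A_n$ in at most one point, and let $Q\in q$ be given by \eqref{star}. Let $\sigma\colon P\to Q$ be the bijection with $\sigma[P\cap A_n]=Q\cap B_n$ for every $n$. If $P'\subseteq P$ belongs to $p$ and $Q'\in q$ corresponds to $P'$ by \eqref{star}, then $Q\cap Q'\subseteq\sigma[P']$. So $\sigma[P']\in q$. It follows that $\sigma(p)=q$, and we can use Fact \ref{rigid}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
The first statement follows from Proposition \ref{qpoint}. Suppose that $p$ is not a Q-point, and let $f$ be a finite-to-one function which is not one-to-one on any element of $p$. By Lemma \ref{subgroup}, Theorem \ref{realization} applies to $u=f(p)$ and $H=H(p,f)$. For each ultrafilter $w$ it gives an ultrafilter $q_w$, and $q_w\equiv p$ by Proposition \ref{criterion}. Since $v(q_w)=w$, these $2^{\cont}$ ultrafilters are distinct. Each isomorphism class contains at most $\cont$ of them.
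\end{proof}

\begin{rem}
The proof shows that the equivalence class of an ultrafilter which is not a Q-point is cofinal in the Rudin-Keisler ordering. In particular, it always contains ultrafilters which are not P-points.
\end{rem}

Over a Q-point the cut is a complete invariant.

\begin{thm}\label{classification}
Let $u$ be a Q-point. The $\equiv$-classes of ultrafilters nearly coherent with $u$ are in one-to-one correspondence with the proper convex subgroups of $\Z_u$. In particular, there are at least $\cont$ of them.
\end{thm}

\begin{proof}
Every finite-to-one image of $u$ is isomorphic to $u$. So for every $p$ nearly coherent with $u$ there is a finite-to-one $f$ with $f(p)=u$.

We claim that such an $f$ is unique modulo $p$. Suppose that $f'(p)=u$ as well, with $f'$ finite-to-one. Take finite-to-one $k,l$ such that $k\circ f=l\circ f'$ on an element of $p$. Since $u$ is a Q-point, Fact \ref{rigid} allows us to assume that $k$ and $l$ are permutations. We have $k(u)=l(u)$, so $l^{-1}\circ k$ is the identity on an element of $u$, again by Fact \ref{rigid}. Hence $f=f'$ on an element of $p$.

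Thus $H(p)=H(p,f)$ depends only on $p$. If $H(p)=H(q)$, then $p\equiv q$ by Proposition \ref{criterion}. Conversely, let $(g,h)$ match $p$ with $q$. The ultrafilter $g(p)$ is nearly coherent with $u$, so $k(g(p))=u$ for some finite-to-one $k$. As $(k\circ g,k\circ h)$ also matches $p$ with $q$, we get $H(p)=H(q)$.

The trivial subgroup is $H(u)$, and all the other proper convex subgroups are attained by Theorem \ref{realization}. Finally, the functions $n\mapsto\lfloor n^t\rfloor$ for real $t>0$ generate pairwise distinct proper convex subgroups.
\end{proof}

\section{Equivalence and near coherence}

In this section we prove Theorem \ref{mainB}. We first show that counting functions recognize rapid ultrafilters.

\begin{prop}\label{rapid}
If $q$ is rapid and $q\tle p$, then $p$ is rapid.
\end{prop}

\begin{proof}
There are finite-to-one $g,f$ such that for every $Q\in q$ some $P\in p$ satisfies $c^f_P=c^g_Q$. Let $\rho$ be finite-to-one. We are looking for an element of $p$ with at most $j$ points in $\rho^{-1}(j)$ for each $j$.

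By Lemma \ref{coarsening} there are finite-to-one $k,l$ and $P_0\in p$ such that $k\circ f=l\circ\rho$ on $P_0$. Let $s(m)=\min l^{-1}(m)$ for $m$ in the range of $l$, and $s(m)=m$ otherwise. Then $s$ is finite-to-one and $s\circ l\le\id$. Since $q$ is rapid, there is $Q\in q$ with $c^{s\circ k\circ g}_Q\le\id$. Take $P\in p$ with $c^f_P=c^g_Q$. By \eqref{sum} we have $c^{s\circ k\circ f}_P\le\id$. The set $P\cap P_0\cap\rho^{-1}(j)$ is contained in the fibre of $s\circ k\circ f$ over $s(l(j))$. So it has at most $s(l(j))\le j$ elements, and $P\cap P_0$ is as required.
\end{proof}

The next theorem is the main step. If $f(p)=r$, then the elements of $r$ have smaller counting functions than the corresponding elements of $p$, and we need a partition which makes up for the loss. Non-rapidity provides large clusters in every element of $r$. The failure of the Q-point property at a coarser scale lets us put a much later, and hence much larger, cluster into the same piece as a typical point.

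\begin{thm}\label{collapse}
Suppose that no finite-to-one image of $r$ is rapid. If $f$ is finite-to-one and $f(p)=r$, then $p\equiv r$.
\end{thm}

\begin{proof}
Let $W(n)=|\{x\colon f(x)\le n\}|$. This function is non-decreasing. As $r$ itself is not rapid, there is a finite-to-one $\rho$ such that no $X\in r$ satisfies $c^\rho_X\le\id$. Choose $0=t_0<t_1<\dots$ so that for every $i$
\begin{enumerate}[\rm (a)]
\item every fibre of $\rho$ which meets $[0,t_i)$ is contained in $[0,t_{i+1})$,
\item $\rho(n)>W(t_i)$ for all $n\ge t_{i+1}$.
\end{enumerate}
Let $\psi(n)=i$ for $n\in[t_i,t_{i+1})$, and let $E\in r$ be a set on which the parity of $\psi$ is constant. For $n,n'\in E$ we have
\begin{equation}\label{fibres}
\rho(n)=\rho(n')\ \Longrightarrow\ \psi(n)=\psi(n'),
\end{equation}
\begin{equation}\label{later}
\psi(n)<\psi(n')\ \Longrightarrow\ W(n)<\rho(n').
\end{equation}
The first implication follows from (a). For the second one let $i=\psi(n)$. Then $n<t_{i+1}$ and, by parity, $n'\ge t_{i+2}$. So (b) gives $\rho(n')>W(t_{i+1})\ge W(n)$.

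The ultrafilter $\psi(r)$ is not rapid, so it is not a Q-point. Fix a finite-to-one $k$ which is not one-to-one on any element of $\psi(r)$, and put $g=k\circ\psi$. We will show that $(g\circ f,g)$ matches $p$ with $r$. One half is immediate: if $P\in p$, then $f[P]\in r$ and $c^g_{f[P]}\le c^{g\circ f}_P$.

For the other half let $X\in r$. We may assume that $X\subseteq E$. Define
\[ X_1=\{n\in X\colon c^\rho_X(\rho(n))>\rho(n)\}. \]
Since $c^\rho_{X\setminus X_1}\le\id$, we have $X_1\in r$. Next, let
\[ Y=\{n\in X_1\colon \exists n'\in X_1\ \ g(n')=g(n)\text{ and }\psi(n')>\psi(n)\}. \]
Two points of $X_1\setminus Y$ with the same value of $g$ have the same value of $\psi$. In other words, $k$ is one-to-one on $\psi[X_1\setminus Y]$. By the choice of $k$ we get $X_1\setminus Y\notin r$, and so $Y\in r$.

\medskip
\textbf{Claim.} If $n\in Y$, then $W(n)<c^g_X(g(n))$.
\medskip

Let $n'$ witness that $n\in Y$. By \eqref{fibres}, the function $\psi$ is constant on $X\cap\rho^{-1}(\rho(n'))$. So this set is contained in the fibre of $g$ over $g(n')=g(n)$. Using $n'\in X_1$ and \eqref{later}, we obtain
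\[ c^g_X(g(n))\ge c^\rho_X(\rho(n'))>\rho(n')>W(n), \]
which proves the claim.

\medskip
Now let $P=f^{-1}[Y]\in p$ and fix $m$. If $Y\cap g^{-1}(m)$ is empty, then $c^{g\circ f}_P(m)=0$. Otherwise let $n$ be its largest element. Every $x\in P$ with $g(f(x))=m$ satisfies $f(x)\le n$, so by the claim
\[ c^{g\circ f}_P(m)\le W(n)<c^g_X(m). \]
Thus $c^{g\circ f}_P\le c^g_X$. By Proposition \ref{criterion}, $p\equiv r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainB}]
Suppose that a near coherence class contains no rapid ultrafilter. Let $p,q$ belong to it and let $r$ be their common finite-to-one image. All finite-to-one images of $r$ lie in the same class, so none of them is rapid. By Theorem \ref{collapse}, $p\equiv r\equiv q$.

Suppose now that the class contains a rapid ultrafilter $u$. The convex subgroup $H$ of $\Z_u$ generated by $[\id]$ is non-trivial and proper. By Theorem \ref{realization} there are $p$ and a finite-to-one $\pi$ with $\pi(p)=u$ and $H(p,\pi)=H$. By \eqref{outside}, no $P\in p$ satisfies $c^\pi_P\le\id$. So $p$ is nearly coherent with $u$ and it is not rapid. By Proposition \ref{rapid}, even $u\tle p$ fails.
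\end{proof}

\begin{proof}[Proof of Corollary \ref{mainC}]
The first statement follows from Theorem \ref{mainB} and Proposition \ref{criterion}(3). If all ultrafilters are equivalent, then they are all nearly coherent, so $\NCF$ holds. Conversely, under $\NCF$ there is only one near coherence class, and by Fact \ref{ncf} it contains no rapid ultrafilter.
\end{proof}

Miller \cite{Mi} proved that there are no rapid ultrafilters in the Laver model. So in this model $\equiv$ is exactly near coherence. Under the Continuum Hypothesis Q-points exist, and $\equiv$ lies strictly between isomorphism and near coherence.

We can now return to the asymmetry of \eqref{star}.

\begin{rem}\label{asym}
We have $p\tle f(p)$ for every finite-to-one $f$. Indeed, choose $N\in f(p)$ such that $N\subseteq f[\omega]$ and $f[\omega]\setminus N$ is infinite. Let $A_n=f^{-1}(n)$ for $n\in N$, and let the remaining $A_n$'s be singletons listing $\omega\setminus f^{-1}[N]$. Choose a partition $(B_n)$ with $|B_n|=|A_n|$ for all $n$ and with $n\in B_n$ for $n\in N$. For $P\in p$, the set $f[P]\cap N$ belongs to $f(p)$ and has at most $|P\cap A_n|$ points in each $B_n$. So it can be enlarged to a set $Q$ as in \eqref{star}.

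Together with the proof of Theorem \ref{mainB}, this shows that $\tle$ is symmetric if and only if there are no rapid ultrafilters. In that case it coincides with $\equiv$.
\end{rem}

Next, we show that the examples in Theorem \ref{mainA} cannot in general be found among P-points, even if P-points exist.

\begin{cor}\label{ppoints}
It is consistent that there are equivalent P-points which are not isomorphic. It is also consistent that P-points exist and any two equivalent P-points are isomorphic.
\end{cor}

\begin{proof}
In the Laver model $\mathfrak d=\cont$, so there is a P-point $p$ by Ketonen's theorem \cite{Ke}. It is not a Q-point, so some finite-to-one $f$ is not one-to-one on any element of $p$. Then $f(p)$ is a P-point which is not isomorphic to $p$, by Fact \ref{rigid}. On the other hand, $f(p)\equiv p$ by Theorem \ref{collapse}.

Shelah \cite[Chapter XVIII, \S 4]{Sh} constructed a model in which there are P-points and all of them are selective, hence Q-points. In this model Proposition \ref{qpoint} applies to every P-point.
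\end{proof}

Theorems \ref{mainB} and \ref{classification} describe how a near coherence class splits if it contains no rapid ultrafilter, or if it contains a Q-point. In the remaining case we only know that it does split.

\begin{prob}
Suppose that a near coherence class contains a rapid ultrafilter but no Q-point. Must it contain at least $\cont$ pairwise inequivalent ultrafilters?
\end{prob}

\end{document}
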